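\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pe}{\mathfrak{p}}
\newcommand{\tilk}{\tilde{k}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Ens}{\mathcal{E}_{\mathrm{ns}}}
\newcommand{\Eram}{\mathcal{E}_{\mathrm{ram}}}
\newcommand{\Esf}{\mathcal{E}_{\mathrm{sf}}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of Kataoka's theorem on Iwasawa invariants of generic $\Z_p$-extensions}
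\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be a prime and $k$ a number field.
Kataoka showed that Greenberg's generalized conjecture and a weak form of the generalized Gross conjecture
determine the $\lambda$- and $\mu$-invariants of generic $\Z_p$-extensions of $k$ in which no prime above $p$ splits.
We give a short proof of this theorem in its full generality.
The proof shows that the $p$-split Iwasawa module of such an extension is finite,
by a count of Krull dimensions and a classical formula of Iwasawa.
\end{abstract}

\section{Introduction}\label{sec_introduction}

Throughout, $p$ is an arbitrary prime number and $k$ is a number field.

We start with the notation.
If $F$ is an algebraic extension of $\Q$, then $L(F)$ denotes its maximal unramified abelian pro-$p$ extension,
and $L'(F)$ the largest subextension of $L(F)/F$ in which all primes above $p$ split completely.
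We write $X(F) = \Gal(L(F)/F)$ and $X'(F) = \Gal(L'(F)/F)$.
Both groups are finite when $F$ is a number field.

The $\Z_p$-extensions of $k$ generate a field $\tilk$, which is unramified over $k$ outside $p$.
The group $G = \Gal(\tilk/k)$ is isomorphic to $\Z_p^d$ for some $d \geq 1$,
so $\Lambda = \Z_p[[G]]$ is a compact noetherian local ring of dimension $d+1$.
Conjugation makes $X(\tilk)$ and $X'(\tilk)$ into $\Lambda$-modules.
A finitely generated $\Lambda$-module is called {\it pseudo-null} if its annihilator lies in no prime ideal of height at most one.
The following is Greenberg's Generalized Conjecture (GGC) for $(k,p)$.

\begin{conj}[{\cite[Conjecture 3.5]{Gre01}}]
The $\Lambda$-module $X(\tilk)$ is pseudo-null.
\end{conj}

Minardi \cite{Min86} proved it for imaginary quadratic fields of class number prime to $p$,
and Fujii \cite{Fuj17} for a class of CM-fields.

Our subject is what GGC says about a single $\Z_p$-extension $K/k$.
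We write $k_n$ for its layer of degree $p^n$ over $k$.
By Iwasawa's theorem, $X(K)$ is a finitely generated torsion $\Z_p[[\Gal(K/k)]]$-module,
and the exponent of $p$ in $\sharp X(k_n)$ equals $\lambda(K/k)n + \mu(K/k)p^n + \nu(K/k)$ for large $n$.
If $X(K)$ is finitely generated over $\Z_p$, then $\mu(K/k) = 0$ and $\lambda(K/k) = \rank_{\Z_p} X(K)$
(see \cite[\S 13.3]{Was97}).

For imaginary quadratic $k$ satisfying GGC, Ozaki \cite[Theorem 2]{Oza01} determined $\lambda(K/k)$ and $\mu(K/k)$
for all but finitely many $K$ in which some prime above $p$ does not split.
Kataoka obtained the following result for an arbitrary number field.
Here $\EE(k)$ is the space of $\Z_p$-extensions of $k$,
and $\Ens(k)$ consists of those in which no prime above $p$ splits.
The topology and measure on $\EE(k)$ and the integers $s(k), s'(k)$ are recalled in Sections \ref{sec_space} and \ref{sec_ranks}.

\begin{thm}[{\cite[Theorem 5.3]{Kat17}}]\label{thm_kataoka}
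Assume GGC for $(k,p)$, and assume $s'(k) = 0$.
Then $\mu(K/k) = 0$ and $\lambda(K/k) = s(k)$ for every $K \in \Ens(k)$ outside a closed subset of $\EE(k)$ of measure zero.
\end{thm}

See \cite[\S 3]{Ngu25} for a later use of this theorem.
The only earlier proof known to us is the original one, which has two parts.
The first descends from $\tilk$ to $K$ through a chain of multiple $\Z_p$-extensions
and compares their Iwasawa modules by primary decomposition.
It needs Grassmann manifolds of every rank and a Fubini theorem for sets that may not be measurable.
The second studies $X(K)$ by three separate tools:
a computation with local and global units,
the semi-simplicity criterion of Jaulent and Sands \cite{JS95},
and an extension of Fukuda's theorem \cite{Fuk94} to modules of positive rank.

We prove Theorem \ref{thm_kataoka}, in the slightly stronger form of Theorem \ref{thm_main},
by aiming at the {\it finiteness of $X'(K)$}.
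One formula of Iwasawa gives a criterion for this finiteness and shows that it is an open condition,
and the invariants of $X(K)$ can then be read off.
This replaces the three tools of the second part.
We use the openness at the outset, so that the exceptional set is Borel and the ordinary Fubini theorem applies.
The first part then reduces to cutting one ring of dimension at most $d-2$ by $d-1$ elements,
and no field between $K$ and $\tilk$ has its Iwasawa module considered.

Several ingredients are borrowed, although we prove all of them here.
From \cite{Kat17}, which builds on \cite{Oza01}, we take the rank computation in Proposition \ref{prop_generic},
the idea of inverting the elements $\gamma^{p^n}-1$ (done there at the last step of the descent, here before the first),
and the observation that a prime ideal usually contains few elements of the form $\sigma - 1$ (\cite[Lemma 6.3]{Kat17}).
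Lemma \ref{lem_iwasawa} is a form of Iwasawa's formula in \cite{Iwa73}.
The stabilization argument that follows it is Fukuda's \cite{Fuk94},
and its application to the topology of $\EE(k)$ is due to Kleine \cite{Kle17} and Kataoka.
Comparing $X(K)$ with $X'(K)$ through the primes above $p$ is classical (\cite{Gre73b}, \cite{JS95}).
In a similar spirit, Gras \cite{Gra26} characterizes minimal Iwasawa invariants over certain imaginary quadratic fields by means of $S$-class groups.

Sections \ref{sec_space} and \ref{sec_ranks} contain the definitions and the rank computation.
Section \ref{sec_main} reduces the main theorem to two statements, whose proofs occupy Sections \ref{sec_descent} and \ref{sec_finite}.

\section{The space of $\Z_p$-extensions}\label{sec_space}

This section recalls the topology and the measure on $\EE(k)$.
Let $\BB \subset G^d$ be the set of ordered $\Z_p$-bases of $G$, and define a surjection
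\[
\pi : \BB \to \EE(k), \qquad (\sigma_1, \dots, \sigma_d) \mapsto \text{the fixed field of } \sigma_2, \dots, \sigma_d .
\]
The element $\sigma_1$ restricts to a topological generator of the Galois group of this $\Z_p$-extension.

Fix an isomorphism $G \simeq \Z_p^d$.
It identifies $G^d$ with $M_d(\Z_p)$ and $\BB$ with the open subset $\GL_d(\Z_p)$.
Multiplication by an invertible matrix is an automorphism of the compact group $M_d(\Z_p)$,
so the Haar measure of $G^d$ restricts to a Haar measure of $\GL_d(\Z_p)$.
We give $\EE(k)$ the quotient topology and the pushforward measure under $\pi$.
Up to normalization this is the definition of \cite[\S 2]{Kat17}, and the topology is that of Greenberg \cite{Gre73a}.
A set of measure zero will be called {\it null}.

The $n$-th layer of $\pi(b)$ depends only on the matrix $b$ modulo $p^n$.
Hence, for each fixed $n$,
\begin{equation}\label{eq_layer}
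\text{a subset of $\EE(k)$ defined by a condition on $k_n$ is open and closed.}
\end{equation}
This applies to $\Ens(k)$, because a prime that splits in $K/k$ already splits in $k_1/k$.

\section{Ranks $s(k)$ and $s'(k)$}\label{sec_ranks}

This section defines the two integers in Theorem \ref{thm_kataoka} and shows that they are generic values.
Let $\Eram(k)$ (resp.\ $\Esf(k)$) be the set of $K \in \EE(k)$ such that every prime above $p$
has non-trivial inertia (resp.\ decomposition) group in $\Gal(K/k)$.
Both sets contain the cyclotomic $\Z_p$-extension $k^{\mathrm{cyc}}$.

\begin{defn}[{\cite[\S 4]{Kat17}}]
We set
\begin{align*}
s(K/k) &= \rank_{\Z_p} X(K)_{\Gal(K/k)}, & s(k) &= \min \{ s(K/k) \mid K \in \Eram(k) \}, \\
s'(K/k) &= \rank_{\Z_p} X'(K)_{\Gal(K/k)}, & s'(k) &= \min \{ s'(K/k) \mid K \in \Esf(k) \},
\end{align*}
where the subscript denotes coinvariants.
\end{defn}

The generalized Gross conjecture predicts $s'(k^{\mathrm{cyc}}/k) = 0$, and hence $s'(k) = 0$.

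\begin{prop}\label{prop_generic}
The sets
\[
U = \{ K \in \Eram(k) \mid s(K/k) = s(k) \}, \qquad U' = \{ K \in \Esf(k) \mid s'(K/k) = s'(k) \}
\]
are open in $\EE(k)$, and their complements are null.
\end{prop}

\begin{proof}
In this proof we write $G$ additively.
Let $I_{\pe} \subset G$ be the inertia group of a prime $\pe \mid p$.
For $b = (\sigma_1, \dots, \sigma_d) \in \BB$ and $K = \pi(b)$,
the group $H = \Gal(\tilk/K)$ is the kernel of the linear form $\varphi_b(x) = \det(x, \sigma_2, \dots, \sigma_d)$.
Thus $K \in \Eram(k)$ exactly when $\varphi_b(I_{\pe}) \neq 0$ for all $\pe \mid p$.

We have $X(K)_{\Gal(K/k)} = \Gal(F/K)$, with $F/k$ the maximal abelian subextension of $L(K)/k$.
As $F/k$ is unramified outside $p$, class field theory shows that $\Gal(F/k)$ is finitely generated over $\Z_p$.
So $F$ is finite over $F \cap \tilk$, which is the maximal unramified extension of $K$ in $\tilk$.
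It follows that
\begin{equation}\label{eq_rank}
s(K/k) = d - 1 - \rank_{\Z_p} \sum_{\pe \mid p} (H \cap I_{\pe}).
\end{equation}

Fix a basis of each $I_{\pe}$.
If $\varphi_b(I_{\pe}) \neq 0$, the vectors $\varphi_b(x) y - \varphi_b(y) x$, with $x, y$ in that basis,
span a submodule of finite index in $H \cap I_{\pe}$.
Let $A(b)$ be the matrix having these vectors, for all $\pe \mid p$, as its columns.
Its entries are polynomials in the entries of $b$.
By \eqref{eq_rank} and the minimality of $s(k)$,
\[
\pi^{-1}(U) = \{ b \in \BB \mid \varphi_b(I_{\pe}) \neq 0 \text{ for all } \pe \mid p, \text{ and } \rank A(b) \geq d - 1 - s(k) \}.
\]
This set is Zariski open in $\BB$, and it is non-empty since the minimum $s(k)$ is attained.
Its complement is therefore closed and lies in the zero set of a nonzero polynomial.
Such a zero set is null, by Fubini's theorem and induction on the number of variables.

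For $U'$, repeat the argument with $L'(K)$ and the decomposition groups in place of $L(K)$ and the inertia groups.
\end{proof}

\section{Main results}\label{sec_main}

Since $X'(\tilk)$ is a quotient of $X(\tilk)$, the following theorem contains Theorem \ref{thm_kataoka}.

\begin{thm}\label{thm_main}
Assume that $X'(\tilk)$ is pseudo-null and that $s'(k) = 0$.
Then there is a closed null set $E \subset \EE(k)$ such that, for every $K \in \Ens(k) \setminus E$,
the module $X'(K)$ is finite, $\mu(K/k) = 0$, and $\lambda(K/k) = s(k)$.
\end{thm}

Call $X'(K)$ {\it quasi-unipotent} if it is annihilated by $(\gamma^{p^n} - 1)^m$
for some topological generator $\gamma$ of $\Gal(K/k)$ and some $n, m \geq 0$.
The next two theorems are proved in Sections \ref{sec_descent} and \ref{sec_finite}.

\begin{thm}\label{thm_descent}
If $X'(\tilk)$ is pseudo-null, then every Borel set $Z \subset \EE(k)$ of positive measure
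contains some $K$ for which $X'(K)$ is quasi-unipotent.
\end{thm}

\begin{thm}\label{thm_finite}
For $K \in \Ens(k)$, the three conditions below are equivalent.
\begin{enumerate}
\item[$(i)$] $X'(K)$ is finite.
\item[$(ii)$] $\sharp X'(k_{n+1}) = \sharp X'(k_n)$ for some $n \geq 0$.
\item[$(iii)$] $X'(K)$ is quasi-unipotent and $s'(K/k) = 0$.
\end{enumerate}
If they hold and $K \in \Eram(k)$, then $\mu(K/k) = 0$ and $\lambda(K/k) = s(K/k)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $V$ be the set of $K \in \Ens(k)$ with $X'(K)$ finite.
It is open, by condition $(ii)$ and \eqref{eq_layer}.
Hence $Z = (\Ens(k) \cap U') \setminus V$ is a Borel set.
Each $K \in Z$ has $s'(K/k) = s'(k) = 0$ and fails condition $(iii)$, so $X'(K)$ is not quasi-unipotent.
By Theorem \ref{thm_descent}, $Z$ is null.

The set $E = \Ens(k) \setminus (U \cap V)$ is closed.
It is covered by $Z$ and the complements of $U$ and $U'$, so it is null by Proposition \ref{prop_generic}.
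For $K \in U \cap V$, Theorem \ref{thm_finite} gives $\mu(K/k) = 0$ and $\lambda(K/k) = s(K/k) = s(k)$.
\end{proof}

\begin{rem}
The special case \cite[Theorem 1.3]{Kat17} is recovered as in that paper.
Non-empty open sets have positive measure, so $\Ens(k) \setminus E$ is open and dense in $\Ens(k)$.
For imaginary abelian $k$, one has $s'(k) = 0$ by \cite{Gre73b} and $d - 1 = [k:\Q]/2$ by \cite{Bru67}.
If $k$ has a single prime $\pe$ above $p$, then $I_{\pe}$ is open in $G$, and \eqref{eq_rank} gives $s(k) = 0$.
If $p$ splits completely in $k$, then every $I_{\pe}$ has rank one, and \eqref{eq_rank} gives $s(k) = d - 1$.
\end{rem}

\section{Proof of Theorem \ref{thm_descent}}\label{sec_descent}

We construct a basis $(\sigma_1, \dots, \sigma_d)$ in the Borel set $W = \pi^{-1}(Z) \subset G^d$, one element at a time.
Call $(\sigma_1, \dots, \sigma_i) \in G^i$ {\it admissible} if the slice of $W$ above it has positive measure in $G^{d-i}$.
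For $i = d$ this means that the tuple lies in $W$.
The empty tuple is admissible by hypothesis.
By Fubini's theorem, an admissible tuple of length $i < d$ has admissible extensions by a set of $\sigma_{i+1} \in G$ of positive measure.

\begin{proof}[Proof of Theorem \ref{thm_descent}]
Choose an admissible $\sigma_1$, and let $S \subset \Lambda$ be the multiplicative set generated by the $\sigma_1^{p^n} - 1$, $n \geq 0$.
Let $J$ be the annihilator of $X'(\tilk)$ and put $R_1 = S^{-1}(\Lambda/J)$.
Pseudo-nullity gives $\dim \Lambda/J \leq d - 1$.
As $S$ meets the unique maximal ideal of $\Lambda$, we get $\dim R_1 \leq d - 2$, where the zero ring has dimension $-1$.

We now choose $\sigma_2, \dots, \sigma_d$ so that, for each $i$, the tuple $(\sigma_1, \dots, \sigma_i)$ is admissible and
\[
R_i = R_1/(\sigma_2 - 1, \dots, \sigma_i - 1) \quad \text{satisfies} \quad \dim R_i \leq d - 1 - i.
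\]
Suppose this is done for some $i < d$.
For a minimal prime $P$ of $R_i$, let $G_P$ be the kernel of $G \to (R_i/P)^{\times}$.
This subgroup is closed, because all ideals of $\Lambda$ are closed.
It contains no $\sigma_1^{p^n}$, because $\sigma_1^{p^n} - 1$ is a unit of $R_i$.
So $G_P$ has infinite index and is null.
There are only finitely many $P$, so we can extend the tuple admissibly by an element $\sigma_{i+1}$ outside every $G_P$.
Then $\sigma_{i+1} - 1$ lies in no minimal prime of $R_i$, and $\dim R_{i+1} \leq d - 2 - i$ as required.

At the end we have $K = \pi(\sigma_1, \dots, \sigma_d) \in Z$ and $R_d = 0$.
The latter means that some $f \in S$ belongs to $J + (\sigma_2 - 1, \dots, \sigma_d - 1)$.
Consider the $\Lambda$-linear restriction map
\[
X'(\tilk) \to X'(K).
\]
Its image is annihilated by $J$ and by $\sigma_2 - 1, \dots, \sigma_d - 1$, hence by $f$.
Its cokernel is $\Gal(L'(K) \cap \tilk / K)$, on which $G$ acts trivially since $\tilk/k$ is abelian.
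Thus $(\sigma_1 - 1) f$ annihilates $X'(K)$.
Like every element of $S$, it divides some $(\sigma_1^{p^n} - 1)^m$.
\end{proof}

\section{Proof of Theorem \ref{thm_finite}}\label{sec_finite}

Let $K \in \Ens(k)$ and let $\gamma$ be any topological generator of $\Gal(K/k)$.
We write $X' = X'(K)$ and $\nu_n = 1 + \gamma + \dots + \gamma^{p^n - 1}$, so that $\gamma^{p^n} - 1 = (\gamma - 1)\nu_n$.

\begin{lem}\label{lem_iwasawa}
There is a $\Z_p[[\Gal(K/k)]]$-submodule $Y \subset X'$ such that $X'(k_n) \simeq X'/\nu_n Y$ for all $n \geq 0$.
\end{lem}

\begin{proof}
Let $\pe_1, \dots, \pe_r$ be the primes of $k$ above $p$, and choose a decomposition group of each $\pe_j$ in $\Gal(L'(K)/k)$.
It meets $X'$ trivially by the definition of $L'(K)$, and it maps onto $\Gal(K/k)$ since $\pe_j$ does not split in $K$.
So it is topologically generated by a lift $\gamma_j$ of $\gamma$.
Write $\gamma_j = x_j \gamma_1$ with $x_j \in X'$.
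Then the element $\gamma_j^{p^n} = (\nu_n x_j)\, \gamma_1^{p^n}$ generates a decomposition group of the unique prime of $k_n$ above $\pe_j$ in
\[
\GG_n = \Gal(L'(K)/k_n) = X' \rtimes \overline{\langle \gamma_1^{p^n} \rangle}.
\]
The extension $L'(K)/k_n$ contains $L'(k_n)$ and is unramified outside $p$.
Hence $X'(k_n)$ is the quotient of
$\GG_n^{\mathrm{ab}} = X'/(\gamma^{p^n} - 1)X' \times \overline{\langle \gamma_1^{p^n} \rangle}$
by the closed subgroup generated by these $r$ elements.
This quotient is $X'/\nu_n Y$ with $Y = (\gamma - 1)X' + \sum_j \Z_p x_j$,
and $Y$ is a submodule because it contains $(\gamma - 1)X'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_finite}]
$(i) \Leftrightarrow (ii)$.
By Lemma \ref{lem_iwasawa}, the modules $\nu_n Y$ form a decreasing sequence of submodules of finite index in $X'$,
and $(ii)$ says that $\nu_{n+1} Y = \nu_n Y$ for some $n$.
This certainly holds if $X'$ is finite.
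Conversely, $\nu_{n+1}/\nu_n$ lies in the maximal ideal $(p, \gamma - 1)$,
so the equality forces $\nu_n Y = 0$ by Nakayama's lemma, and $X'$ is finite.

$(i) \Leftrightarrow (iii)$.
If $X'$ is finite, then $s'(K/k) = 0$ and some $\gamma^{p^n}$ acts trivially.
Conversely, assume $(iii)$, and choose $\gamma, n, m$ so that $(\gamma - 1)^m \nu_n^m$ annihilates $X'$.
The group $X'/(\gamma - 1)X'$ is finite because $s'(K/k) = 0$,
and $X'/\nu_n X'$ is finite because it is a quotient of $X'(k_n)$.
A composite of endomorphisms with finite cokernels has finite cokernel.
Hence $X' = X'/(\gamma - 1)^m \nu_n^m X'$ is finite.

Finally, suppose that $X'$ is finite and $K \in \Eram(k)$.
Above each $\pe_j$ there is exactly one prime of $K$, and its residue field is finite since $\pe_j$ ramifies in $K/k$.
This prime is fixed by $\gamma$, and so is its Frobenius element in $X(K)$.
These $r$ Frobenius elements generate the kernel of $X(K) \to X'$ over $\Z_p$, and this kernel has finite index.
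Therefore $X(K)$ is finitely generated over $\Z_p$ and $(\gamma - 1)X(K)$ is finite.
We conclude that $\mu(K/k) = 0$ and
\[
\lambda(K/k) = \rank_{\Z_p} X(K) = \rank_{\Z_p} X(K)/(\gamma - 1)X(K) = s(K/k). \qedhere
\]
\end{proof}

\end{document}
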